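\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem*{question}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}\newcommand{\ba}{\mathbf a}
\newcommand{\dTV}{d_{\mathrm{TV}}}\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title{Statistical behaviors of powers modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

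\begin{abstract}
We study the exceptional sets in the equidistribution theorems of Koksma and Weyl. For arbitrary arcs $I_n$ of length $\ell$, we show that the numbers $x\in(1,b)$ with $x^n\in I_n$ modulo one for a density one set of $n$ form a set of Hausdorff dimension $\max\{0,\log(\ell b)/\log b\}$. We also compute the dimension of the set where $(x^n)$ has a prescribed distribution with density at most $b$. Next we treat the progressions $(\xi\theta^n)$, for non-integer rational $\theta$ and for all $\theta$ outside a set of dimension zero. As an application, the numbers $\xi$ for which $\xi(3/2)^n$ lies in a given arc for a density one set of $n$ have positive dimension if and only if the arc is longer than $2/3$.
\end{abstract}
\keywords{Distribution modulo one; Powers of $3/2$; Saturated sets; Hausdorff dimension; Entropy}
\maketitle

\section{Introduction}
Given a family of orbits, one wants to know which statistical behaviors occur and how many orbits display each of them. For systems with the shadowing property, Dong, Hou, Lin and Tian \cite{DHLT} obtained detailed answers. Their main tool, which develops the saturated sets of Pfister and Sullivan \cite{PS}, is to concatenate exponentially many separated orbit segments with prescribed empirical measures. In this paper we carry this idea over to powers of real numbers modulo one, where shadowing fails.

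Let $\T=\R/\Z$. A sequence in $\T$ \emph{has distribution} $\nu$ if its empirical measures converge weakly to $\nu$. A property holds for \emph{almost all} $n$ if it holds on a set of natural density one. We put $\dim_H\emptyset=0$, and
$$D(\nu):=\int\log\frac{d\nu}{d\Leb}\,d\nu,$$
with $D(\nu)=\infty$ if $\nu$ is not absolutely continuous.

By the theorems of Koksma and Weyl, $(x^n)$ is uniformly distributed for almost every $x>1$, and so is $(\xi\theta^n)$ for every $\theta>1$ and almost every $\xi$; see \cite{Bu}. For integer $\theta$ the exceptional behaviors are well understood. The possible distributions are the invariant measures, and the dimension is the normalized entropy \cite{Co}. The following question is the natural next one.

\begin{question}
For $(x^n)$, and for $(\xi\theta^n)$ with $\theta\notin\Z$, which arcs can carry almost all terms, and which distributions can be prescribed? What is the dimension of the corresponding sets?
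\end{question}

\subsection{The powers $x^n$}
Let $I_n$ be arcs of length $\ell>0$. Bugeaud and Moshchevitin \cite{BM} and Kahane \cite{Ka} showed that the set of $x>1$ with $x^n\in I_n$ for all large $n$ has dimension one. Kahane also raised the question of the size of its part below a given bound $b$; see \cite{BLR} for later work. Independence of the events $x^n\in I_n$ would suggest the dimension $\log(\ell b)/\log b$. The usual construction by nested intervals does not reach this value. It requires the image of each interval to cover a whole arc, and so it needs $\ell\ge1/(b-1)$. Our first result shows that the predicted value is exact for the statistical problem.

\begin{maintheorem}\label{A}
Let $1\le a<b<\infty$, and let $(I_n)$ be any sequence of arcs of length $\ell\in(0,1]$. Then
$$\dim_H\{x\in(a,b):x^n\in I_n\text{ for almost all }n\}=\max\Big\{0,\frac{\log(\ell b)}{\log b}\Big\}.$$
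\end{maintheorem}

\begin{maintheorem}\label{B}
Let $1\le a<b<\infty$, let $(c_n)$ be any real sequence, and suppose $D(\nu)<\log b$. Then
$$\dim_H\{x\in(a,b):(x^n-c_n)\text{ has distribution }\nu\}\ge1-\frac{D(\nu)}{\log b}.$$
Equality holds if $\nu$ has a density bounded by $b$.
\end{maintheorem}

\subsection{Geometric progressions}
For a fixed ratio, the problem of confining $(\xi\theta^n)$ to an arc goes back to Mahler \cite{Ma}. Tijdeman \cite{Ti} showed that the arc $[0,1/(\theta-1)]$ can contain all terms when $\theta>2$. For $\theta=p/q$ and $\xi>0$, Flatto, Lagarias and Pollington \cite{FLP} showed that the fractional parts cannot stay in an interval shorter than $1/p$. Particular arcs containing progressions with ratio $3/2$ were found in \cite{AFS,Du}. Strauch \cite{St} gave necessary conditions on their distributions. We know of no earlier sharp threshold or dimension formula for the ratios considered below.

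\begin{Def}
We call $\theta>1$ \emph{admissible} if either $\theta=p/q$ with coprime $p>q\ge2$, or $\theta$ is transcendental and satisfies
\begin{enumerate}
\item[(S)] for every $H$ there is $C$ such that, for infinitely many $m$, every integer polynomial $P$ of degree less than $m$ and height at most $H$ has $P(\theta)=0$ or $|P(\theta)|\ge e^{-Cm}$.
\end{enumerate}
\end{Def}
Rational numbers also satisfy (S). The non-admissible numbers form a set of dimension zero (Lemma \ref{zero}).

We define the \emph{cost} $d_\theta(\nu)$ of a probability measure $\nu$ on $\T$ as follows. For transcendental $\theta$ let $d_\theta(\nu)=D(\nu)$. For $\theta=p/q$ let
$$\pi(\ba)_n=\sum_{j\ge0}a_{n+j}\frac{q^j}{p^{j+1}}\bmod1,\qquad\ba\in\Sigma:=\{0,\dots,p-1\}^\Z,$$
and let $d_\theta(\nu)$ be the infimum of $\log p-h(\mu)$ over the shift-invariant measures $\mu$ on $\Sigma$ under which $\pi(\ba)_0$ has law $\nu$. Here $h(\mu)$ is the metric entropy and $\inf\emptyset=\infty$. For a closed arc $I$ let $c_\theta(I)=\inf\{d_\theta(\nu):\nu(I)=1\}$. For transcendental $\theta$ this equals $\log(1/|I|)$.

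\begin{maintheorem}\label{C}
Let $\theta$ be admissible and let $O\subset\R$ be a nonempty open interval.
\begin{enumerate}
\item If $d_\theta(\nu)\le\log\theta$, then the set of $\xi\in O$ for which $(\xi\theta^n)$ has distribution $\nu$ is nonempty and has dimension at least $1-d_\theta(\nu)/\log\theta$.
\item For every closed arc $I$ of positive length,
$$\dim_H\{\xi\in O:\xi\theta^n\in I\text{ for almost all }n\}=\max\Big\{0,1-\frac{c_\theta(I)}{\log\theta}\Big\},$$
and this set is nonempty if $c_\theta(I)\le\log\theta$.
\end{enumerate}
For transcendental $\theta$ the same holds for $(\xi\theta^n-c_n)$, with any sequence $(c_n)$.
\end{maintheorem}

\subsection{A substitute for shadowing}
For $t\in\R$ write $tv=(t\theta^n\bmod1)_{n\in\Z}$, and let $G$ be the closure of the line $\R v$ in $\T^\Z$. For a sequence $z$ in $\T$ let
$$\Delta_n^\nu(z)=\sup\Big\{\Big|\sum_{j=0}^{n-1}\varphi(z_j)-n\int\varphi\,d\nu\Big|:\varphi\text{ is $1$-Lipschitz}\Big\}.$$
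Once an initial segment of a progression has been chosen, its continuations have the form $y+tv$ with $t\in[0,1]$. The \emph{offset} $y\in G$ is imposed by the earlier choices. The next theorem supplies the segments to be concatenated, whatever the offset is.

\begin{maintheorem}\label{D}
Let $\theta$ be admissible.
\begin{enumerate}
\item Suppose $\gamma:=\log\theta-d_\theta(\nu)\ge0$, and let $\eps>0$. For all large $N$ and every $y\in G$, the interval $[0,1]$ contains at least $e^{(\gamma-\eps)N}$ disjoint intervals of length $2\theta^{-N}$ on which $\Delta_N^\nu(y+tv)\le\eps N$.
\item For every continuous $\varphi:\T\to\R$,
$$\limsup_{N\to\infty}\frac1N\log\sup_{y\in G}\int_0^1\exp\Big(\sum_{n<N}\varphi(y_n+t\theta^n)\Big)dt\le\beta_\theta(\varphi),$$
where $\beta_\theta(\varphi):=\sup_\nu\big(\int\varphi\,d\nu-\min\{d_\theta(\nu),\log\theta\}\big)$.
\end{enumerate}
\end{maintheorem}

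The proof rests on a dichotomy (Theorem \ref{dich}). A stationary ergodic process in $G$ either does not branch along the line $\R v$, or it has full entropy transversally to that line.

Several ideas come from elsewhere. The dichotomy is modelled on Hochman's theorem on self-similar measures \cite{Ho} and its extension by Jordan and Rapaport \cite{JR}. Condition (S) is a form of Hochman's exponential separation. Part (2) of Theorem \ref{D} is an analogue of the slicing theorems of Shmerkin \cite{Sh} and Wu \cite{Wu}. We measure entropy between scales by adding uniform noise, as Varj\'u does in \cite{Va}. The zero--one law for atoms is familiar from leafwise measures \cite{EL}, and we use the blowing-up lemma of information theory \cite{Mar}. Bloom and Croot \cite{BC} build integers block by block while tolerating a small proportion of bad blocks, and our construction has this feature too.

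\subsection{Applications}
Let $E_\theta(I)$ be the set of $\xi\in\R$ with $\xi\theta^n\in I$ for almost all $n$.

\begin{maincorollary}\label{CA}
Let $\theta=p/q$ with coprime $p>q\ge2$, and let $I$ be any closed arc of length $k/p$, where $1\le k\le p$ is an integer. Then
$$\dim_HE_\theta(I)=\max\Big\{0,\frac{\log(k/q)}{\log(p/q)}\Big\},$$
and $E_\theta(I)$ is dense in $\R$ if $k\ge q$.
\end{maincorollary}

\begin{maincorollary}\label{CB}
For a closed arc $I$, the set $E_{3/2}(I)$ has positive Hausdorff dimension if and only if $|I|>2/3$. It is dense in $\R$ if $|I|\ge2/3$.
\end{maincorollary}

\begin{Rem}
The upper bounds apply in particular to the smaller sets in which no exceptional $n$ is allowed. The lower bounds do not. Thus we determine neither the dimension of Kahane's set without exceptions nor the existence of Mahler's $Z$-numbers.
\end{Rem}

\textbf{Organization of this paper.} Section \ref{s2} collects preliminaries. Section \ref{s3} derives Theorems \ref{A}, \ref{B} and \ref{C} from Theorem \ref{D}. The dichotomy is established in Section \ref{s4}, and Theorem \ref{D} in Section \ref{s5}. Section \ref{s6} contains the proofs of the corollaries.

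\section{Preliminaries}\label{s2}
\subsection{Admissible numbers}
\begin{Lem}\label{zero}
The set of non-admissible $\theta>1$ has Hausdorff dimension zero.
\end{Lem}
\begin{proof}
Algebraic numbers are countable, so it suffices to treat the failure of (S) for a fixed $H$, in a range $1/\theta\le r_0<1$. Fix $r\in(r_0,1)$. Let $P\ne0$ be an integer polynomial of degree less than $m$ and height at most $H$, and put $Q(z)=z^{\deg P}P(1/z)$. Then $|Q(0)|\ge1$, so by Jensen's formula $Q$ has at most $K=K(H,r)$ zeros in $|z|\le r$. Write $Q(z)=Q(0)\prod(1-z/z_i)$. If all zeros are at distance at least $\rho\le1$ from $1/\theta$, then
$$|P(\theta)|\ge|Q(1/\theta)|\ge\rho^K(1-r_0/r)^m.$$
Hence, if (S) fails, then for every $C$ and all large $m$ the point $1/\theta$ is within $e^{-Cm}$ of one of at most $m(2H+1)^m$ zeros. The set of such points has dimension at most $\log(2H+1)/C$, and $C$ is arbitrary.
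\end{proof}

\subsection{The group $G$ and the cost}
Let $\theta$ be admissible and let $\sigma$ be the left shift. The map $t\mapsto tv$ is injective, and $\sigma(tv)=\theta tv$. The characters of $\T^\Z$ correspond to integer Laurent polynomials $P$, and $P$ is trivial on $G$ exactly when $P(\theta)=0$. So $G=\T^\Z$ for transcendental $\theta$, and $G=\{x:qx_{n+1}=px_n\text{ for all }n\}$ for $\theta=p/q$. Let $R$ be a Haar distributed element of $G$.

For $\theta=p/q$ we may take $R=\pi(\ba)$ with independent uniform digits. Indeed, $\pi(\Sigma)\subset G$, and the Fourier coefficient of $\pi(\ba)$ at $P=\sum P_nz^n$ is $\prod_j\E e^{2\pi ia_jw_j}$, where $pw_j=\theta^{-j}\sum_{n\le j}P_n\theta^n=P_j+qw_{j-1}$. If $P(\theta)\neq0$, the $w_j$ cannot all be integers, since they are eventually nonzero and tend to $0$. At the first non-integer $w_j$ we have $pw_j\in\Z$, so that factor vanishes.

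In both cases $d_\theta$ is convex and lower semicontinuous, and $d_\theta(\Leb)=0$. It is the large deviation rate function of the empirical measures of $R$. This is Sanov's theorem in the transcendental case. In the rational case it follows from the process level large deviation principle for independent digits and the contraction principle \cite{DZ}. We need only the following consequence: for $d'<d_\theta(\nu)$ there is $\eps>0$ such that
\begin{equation}\label{ldp}
\PP(\Delta_n^\nu(R)\le\eps n)\le e^{-d'n}\quad\text{for all large }n.
\end{equation}

Let $\|\cdot\|$ denote the distance to $0$ in $\T$. We give $\T^n$ the $\ell^1$ metric $\sum_j\|z_j-z_j'\|$. The function $\Delta_n^\nu$ is $1$-Lipschitz for this metric, is at most $n$, and is subadditive under concatenation. A sequence has distribution $\nu$ exactly when $\Delta_n^\nu=o(n)$. Changing $t$ by $O(\theta^{-n})$ changes $\Delta_n^\nu(y+tv)$ by $O(1)$.

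For $\theta=p/q$ and a closed arc $I$, put $\Sigma_I=\{\ba:\pi(\ba)_n\in I\text{ for all }n\}$. The variational principle gives
\begin{equation}\label{cI}
c_\theta(I)=\log p-h_{top}(\Sigma_I).
\end{equation}

\begin{Lem}\label{atoms}
Let $\theta=p/q$, and let $\mu$ be an ergodic measure on $\Sigma$ with $h(\mu)>0$. Then the law of $\pi(\ba)_0$ has no atoms.
\end{Lem}
\begin{proof}
Suppose $z$ is an atom. Almost surely $X=\pi(\ba)$ visits $z$ infinitely often in both time directions. Two visits at distance $n$ give $(p^n-q^n)z=0$, so the order $M$ of $z$ is finite and prime to $pq$. Let $X'\in G$ be the sequence of $M$-torsion points which equals $z$ at one visit time. Then it equals $z$ at all visit times. Between two visits, each coordinate of $X-X'$ is annihilated by a power of $p$ and by a power of $q$. Hence $X=X'$, and $X_0$ is a function of $X_1$. Since $X_0$ and $(a_j)_{j\ge1}$ determine $a_0$, the digit $a_0$ is a function of $(a_j)_{j\ge1}$. Thus $h(\mu)=0$.
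\end{proof}

\subsection{Noise and entropy}
A \emph{noise} is an i.i.d.\ sequence $\zeta=(\zeta_n)_{n\in\Z}$ in $\T$ whose density $f$ is a strictly positive trigonometric polynomial. Fej\'er kernels plus small constants give noises with $\E\|\zeta_0\|$ arbitrarily small. Throughout, $U$ is uniform on $[0,1]$. The variables $\zeta$, $U$ and all other auxiliary uniform variables are independent of each other and of the process under discussion. We write $h(\cdot)$ for the differential entropy of a random variable, $\cI(\cdot\,;\cdot)$ for mutual information, and $D(\cdot\,\|\,\cdot)$ for relative entropy. The letter $C$ denotes constants depending only on $\theta$ and $f$.

For a random element $X$ of $G$ define
\begin{gather*}
h_n(X)=h\big((X+\zeta)_{[0,n)}\big),\qquad\cD_n(X)=h_n(R)-h_n(X),\\
J_n(X)=h_n(X+Uv)-h_n(X)=\cI\big(U;(X+\zeta+Uv)_{[0,n)}\big).
\end{gather*}
Let $\lambda_n$ be the law of $(R+\zeta)_{[0,n)}$. Its density is invariant under translations by $G$. Therefore $\cD_n(X)$ is the relative entropy of $(X+\zeta)_{[0,n)}$ with respect to $\lambda_n$. In particular
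\begin{equation}\label{JD}
J_n(X)=\cD_n(X)-\cD_n(X+Uv)\le\cD_n(X).
\end{equation}
For stationary $X$, the limit $d_\zeta(X)=\lim\cD_n(X)/n$ exists by subadditivity of entropy.

We will use twice the standard inequality
\begin{equation}\label{KL}
\rho(A)\log\frac1{\lambda(A)}\le D(\rho\|\lambda)+\log2
\end{equation}
with $\lambda=\lambda_n$ in Section \ref{s5}, and once in Lemma \ref{cost}.

\begin{Lem}\label{basic}
\begin{enumerate}
\item If $\sum_{j=0}^{n-1}\|X_j-X_j'\|\le K$ almost surely, then $|h_n(X)-h_n(X')|\le CK$.
\item If $V,V'$ are uniform on intervals of lengths $l,l'$, then
$$0\le h_n(X+Vv+V'v)-h_n(X+Vv)\le\log(1+l'/l).$$
Hence $|h_n(X+Vv)-h_n(X+V'v)|\le\log(1+\max\{l/l',l'/l\})$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The density $g$ of $(X+\zeta)_{[0,n)}$ is a mixture of translates of $f^{\otimes n}$, so $\log g$ is $C$-Lipschitz. Thus $h_n(X')\le-\E\log g(X'+\zeta)\le h_n(X)+CK$, and we may exchange $X$ and $X'$.

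(2) The difference is the information about $V'$ contained in the first $n$ coordinates of $X+\zeta+(V+V')v$. It is at most $\cI(V';V+V')=h(V+V')-h(V)$.
\end{proof}

Let $u_1,u_2,\dots$ be the binary digits of $U$, and put $U_i=\sum_{j\le i}u_j2^{-j}$. Define $i(n)$ by $\theta^{-n}/2<2^{-i(n)}\le\theta^{-n}$.

\begin{Lem}\label{super}
For every $X$ and $N\ge k\ge1$,
$$\frac1k\sum_{n=0}^{N-k}\big(J_k(\sigma^nX)-C\big)\le J_N(X)\le N\log\theta+C.$$
Consequently, for stationary $X$ the limit $j_\zeta(X)=\lim J_n(X)/n$ exists.
\end{Lem}
\begin{proof}
Let $W=X+\zeta+Uv$. By Lemma \ref{basic},
\begin{align*}
h(W_{[n,n+k)}\mid U_{i(n)})&=h_k(\sigma^nX+Uv)+O(1),\\
h(W_{[n,n+k)}\mid U_{i(n+k)})&=h_k(\sigma^nX)+O(1).
\end{align*}
So $\cI(U_{i(n+k)};W_{[n,n+k)}\mid U_{i(n)})=J_k(\sigma^nX)+O(1)$. Taking $n=0$ and $k=N$ gives the upper bound. For the lower bound, sum over $n$ in one residue class modulo $k$, apply the chain rule, and average over the classes.
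\end{proof}

\begin{Lem}\label{cost}
\begin{enumerate}
\item Let $d_\theta(\nu)\le\log\theta$ and $\eps>0$. There is a stationary ergodic $X$ in $G$ such that $\limsup\Delta_n^\nu(X)/n<\eps$ almost surely, and $d_\zeta(X)<\min\{d_\theta(\nu)+\eps,\log\theta\}$ for every noise $\zeta$.
\item If $X$ is stationary and ergodic and $X_0$ has law $\nu$, then $\liminf d_\zeta(X)\ge d_\theta(\nu)$ as $\E\|\zeta_0\|\to0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For transcendental $\theta$, take $X$ i.i.d.\ with law $(1-s)\nu+s\Leb$, where $s>0$ is small. Adding noise does not increase relative entropy, so $d_\zeta(X)\le(1-s)D(\nu)$.

For $\theta=p/q$, mix a measure attaining $d_\theta(\nu)$ with a small multiple of the uniform Bernoulli measure. By entropy density \cite{EKW}, the mixture can be approximated, weakly and in entropy, by an ergodic measure $\mu$. Let $X=\pi(\ba)$, where $\ba$ has law $\mu$. Replacing the digits $a_j$, $j\ge n$, by independent uniform ones moves $X_{[0,n)}$ by at most $C$. Lemma \ref{basic}(1) and monotonicity of relative entropy then give $\cD_n(X)\le n(\log p-h(\mu))+C$.

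(2) Let $0<d'<d_\theta(\nu)$, take $\eps$ from \eqref{ldp}, and put $A=\{\Delta_n^\nu\le\eps n/2\}$. If $\E\|\zeta_0\|$ is small enough, Chernoff's bound gives $\PP(\sum_{j<n}\|\zeta_j\|>\eps n/2)\le e^{-d'n}$, so $\lambda_n(A)\le2e^{-d'n}$ for large $n$. On the other hand $\PP(X+\zeta\in A)\to1$ by the ergodic theorem. Now apply \eqref{KL}.
\end{proof}

\begin{Lem}\label{blow}
For every $\eps>0$ there is $c>0$ with the following property. If $\lambda_n(A)\ge e^{-cn}$, then the $\eps n$-neighborhood of $A$ has $\lambda_n$-measure at least $1-e^{-cn}$.
\end{Lem}
\begin{proof}
The vector $(R+\zeta)_{[0,n)}$ is a function of at most $2n+1$ independent variables, each of which can move it by at most $C$. In the rational case these are $\zeta_0,\dots,\zeta_{n-1}$, the digits $a_0,\dots,a_{n-1}$, and the tail $(a_j)_{j\ge n}$. McDiarmid's inequality \cite{Mc}, applied to both tails of $\operatorname{dist}(\cdot,A)$, gives
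$$\lambda_n(A)\,\lambda_n\{\operatorname{dist}(\cdot,A)\ge\eps n\}\le e^{-\eps^2n/C}.\qedhere$$
\end{proof}

\section{Hausdorff dimension: proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{s3}
In this section we assume Theorem \ref{D}. We treat two cases together.
\begin{enumerate}
\item[(i)] $g_n(x)=x^n-c_n$ and $\theta(x)=x$, for $x>1$. We call $x$ \emph{regular} if it is admissible and transcendental.
\item[(ii)] $g_n(x)=x\theta^n-c_n$ and $\theta(x)=\theta$, where $\theta$ is admissible and $c_n=0$ if $\theta$ is rational. Every $x$ is regular.
\end{enumerate}
By Lemma \ref{zero}, the non-regular points have dimension zero. An \emph{$n$-interval} is an interval $[x,x+1/g_n'(x)]$. For fixed $N$ and $n\to\infty$, Taylor's formula gives
\begin{equation}\label{lin}
\begin{gathered}
g_{n+j}\big(x+t/g_n'(x)\big)=g_{n+j}(x)+t\theta(x)^j+o(1),\\
g_{n+N}'\big(x+t/g_n'(x)\big)/g_n'(x)\to\theta(x)^N,
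\end{gathered}
\end{equation}
uniformly for $0\le j\le N$, for $t\in[0,2]$, and for $x$ in compact sets. If $x_0$ is regular, then for every $x$ the sequence $(g_{n+j}(x))_{j\ge0}$ is the forward half of a point of the group $G$ of $\theta(x_0)$. Hence Theorem \ref{D} for $\theta(x_0)$, with a fixed $N$, can be applied to all $n$-intervals near $x_0$ with $n$ large.

\begin{Prop}\label{lower}
Let $O$ be an open interval on which $\theta_1\le\theta(x)\le\theta_2$. Let $d=D(\nu)$ in case (i) and $d=d_\theta(\nu)$ in case (ii), and put $\gamma=\log\theta_1-d$. If $\gamma>0$, then the set of $x\in O$ for which $(g_n(x))$ has distribution $\nu$ has dimension at least $\gamma/\log\theta_2$. In case (ii) this set is also nonempty when $\gamma=0$.
\end{Prop}
\begin{proof}
Call an $n$-interval \emph{$r$-ready} if, for some $N\in[r,n/r]$, it contains at least $e^{(\gamma-1/r)N}$ disjoint $(n+N)$-intervals on which $\Delta_N^\nu((g_{n+j}(x))_j)\le N/r$. Fix $r\in\mathbb N$ and a regular point of $O$. By Theorem \ref{D}(1) and \eqref{lin}, the point has a neighborhood in which all $n$-intervals with $n$ large are $r$-ready.

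Fix a large $r_0$, and start with an $n_0$-interval inside such a neighborhood for $r_0$, where $n_0$ is large. We build a tree of intervals. At each node take the largest $r\ge r_0$ for which it is $r$-ready, and let its children be the corresponding subintervals. Let $\Lambda$ be the limit set; it is nonempty.

Along the branch of a regular $x\in\Lambda$ the chosen values of $r$ tend to infinity. Both the relative error $1/r$ and the relative block length $N/n\le1/r$ then tend to zero. By subadditivity of $\Delta^\nu$, the sequence $(g_n(x))$ has distribution $\nu$. This proves the last assertion.

Suppose $\gamma>1/r_0$, and divide the mass of each node equally among its children. A node of level $n'$ has mass at most $e^{-(\gamma-1/r_0)(n'-n_0)}$. For large $n$, consider the nodes of level $n'\le n$ whose children have level greater than $n$. They are disjoint and cover $\Lambda$. They have length at least $\theta_2^{-n}/n$, and $n'\ge n/(1+1/r_0)$. An interval of length $\theta_2^{-n}/n$ meets at most three of them. By the mass distribution principle, every set of positive mass has dimension at least
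$$\frac{\gamma-1/r_0}{(1+1/r_0)\log\theta_2}>0.$$
In particular the non-regular points have no mass. Letting $r_0\to\infty$ finishes the proof.
\end{proof}

\begin{Prop}\label{upper}
Let $x_0$ be regular and $\theta=\theta(x_0)$. Let $\varphi$ be Lipschitz, $\alpha\in\R$ and $\eta>0$. Then $x_0$ has a neighborhood in which the set
$$\Big\{x:\liminf_{n\to\infty}\frac1n\sum_{j<n}\varphi(g_j(x))\ge\alpha\Big\}$$
has dimension at most $\eta+(\log\theta+\beta_\theta(\varphi)-\alpha)^+/\log\theta$.
\end{Prop}
\begin{proof}
Let $\eps>0$ and fix a large $N$. The sum in Theorem \ref{D}(2) varies by $O(1)$ when $t$ varies by $O(\theta^{-N})$. So, by that theorem and \eqref{lin}, every $n$-interval near $x_0$ with $n$ large is covered by consecutive $(n+N)$-intervals $K$ satisfying
$$\sum_K\exp\Big(\sup_{x\in K}\sum_{j=n}^{n+N-1}\varphi(g_j(x))\Big)\le e^{(\log\theta+\beta_\theta(\varphi)+\eps)N}.$$
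Iterate this $k$ times, starting from a large level $n_0$. The points near $x_0$ whose sum over $[n_0,n_0+kN)$ is at least $(\alpha-\eps)kN$ are covered by $O(e^{(\log\theta+\beta_\theta(\varphi)-\alpha+2\eps)kN})$ intervals of length $O((\theta-\eps)^{-kN})$. Each point of our set has this property for all large $k$. Now take $\eps$ small.
\end{proof}

Now we prove the three theorems. In the upper bounds we cover the regular points by countably many of the neighborhoods from Proposition \ref{upper} and discard the other points.

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Theorem \ref{C}(1) is Proposition \ref{lower} in case (ii). In Theorem \ref{A}, write $\overline{I_n}=I+c_n$ and use case (i).

For the lower bounds concerning arcs we need a measure $\nu$ carried by the interior of $I$ whose cost is $c_\theta(I)$. In the transcendental case take normalized Lebesgue measure on $I$. In the rational case with $c_\theta(I)\le\log\theta$, an ergodic measure of maximal entropy on $\Sigma_I$ has entropy at least $\log q>0$. By Lemma \ref{atoms} its marginal is suitable. A sequence with distribution $\nu$ lies in the interior of $I$ for almost all $n$. So Proposition \ref{lower} applies; in case (i) we take $O=(\theta_1,b)$ and let $\theta_1\to b$.

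For the upper bounds take $\varphi=-s\operatorname{dist}(\cdot,I)$ and $\alpha=0$. By compactness and lower semicontinuity of $d_\theta$,
$$\limsup_{s\to\infty}\beta_\theta(\varphi)\le-\min\{c_\theta(I),\log\theta\}.$$
Proposition \ref{upper} gives the local bound $(1-c_\theta(I)/\log\theta)^++\eta$ for every $\eta>0$. In case (i) we have $c_\theta(I)=\log(1/\ell)$ and $\theta<b$, which gives the bound in Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The lower bound follows from Proposition \ref{lower} as above. Suppose that $\nu$ has density $\rho\le b$, and let $\eta>0$. Approximating $\log\max\{\rho,\eta'\}$ in $L^1$ for a small $\eta'$, we find a Lipschitz function $\varphi\le\log b$ with $\int e^\varphi\,d\Leb\le e^\eta$ and $\int\varphi\,d\nu\ge D(\nu)-\eta$. For regular $\theta<b$ put $s=\log\theta/\log b<1$. By the Gibbs variational formula and Jensen's inequality,
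$$\beta_\theta(s\varphi)=\max\Big\{\log\int e^{s\varphi}\,d\Leb,\ s\max\varphi-\log\theta\Big\}\le s\eta.$$
Proposition \ref{upper}, applied to $s\varphi$ and $\alpha=s(D(\nu)-\eta)$, gives the bound $1-(D(\nu)-2\eta)/\log b+\eta$. Let $\eta\to0$.
\end{proof}

\section{Entropy along and across the line}\label{s4}
\begin{Thm}\label{dich}
Let $\theta$ be admissible, let $X$ be a stationary ergodic process in $G$, and let $\zeta$ be a noise. Put $Z=X+\zeta$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $j_\zeta(X)=\log\theta$, and $Z$ lies almost surely in a Borel set containing no two points $z,z+tv$ with $0<|t|<1$.
\item[(b)] $\cD_n(X+Vv)=o(n)$ whenever $V$ is uniform on a nondegenerate interval.
\end{enumerate}
In particular, $j_\zeta(X)=\min\{d_\zeta(X),\log\theta\}$.
\end{Thm}

The last assertion follows from \eqref{JD} and Lemma \ref{super}. For the proof let $W=Z+Uv\in\T^\Z$, and let $\Pi$ be the conditional law of $U$ given $W$. Note that $Z$ is ergodic.

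We will use the following \emph{rescaling} several times. Given $U_i$, knowing $W$ is the same as knowing $Z+2^{-i}U'v$, where $U'=2^i(U-U_i)$ is uniform. Choose $n_i$ with $\kappa:=\theta^{n_i}2^{-i}\in(1/\theta,1]$. By stationarity, the pair $(\kappa U',\sigma^{n_i}Z+\kappa U'v)$ has the law of $(U,W)$ conditioned on the event $U\le\kappa$. This event has probability greater than $1/\theta$.

\subsection{The atomic case}
\begin{Lem}
If $\Pi$ has an atom with positive probability, then (a) holds.
\end{Lem}
\begin{proof}
Selecting a heaviest atom, we get a Borel function $u$ with $\PP(U=u(W))>0$. Put $A_z=\{s\in[0,1]:u(z+sv)=s\}$. For fixed $z$, the sets $t+A_{z+tv}$, $t\in\R$, are pairwise disjoint. So $B_0=\{z:\Leb(A_z)>0\}$ meets every line $z+\R v$ in a countable set. It has positive probability, so by ergodicity $\bigcup_{n\in\Z}\sigma^nB_0$ has probability one. This union also meets every line in a countable set. Hence $\Pi$ is almost surely purely atomic.

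Let $e(s)$ be the least error probability in guessing $U$ from $Z+sUv$. Stationarity gives $e(\theta s)=e(s)$. Conditioning on $U\le\kappa$ gives $e(\kappa s)\le e(s)/\kappa$ for $0<\kappa\le1$. Therefore $e(1)\le\theta e(2^{-i})$ for every $i$.

Now $e(2^{-i})$ is the least error probability in guessing $U$ from $(W,U_i)$. It tends to zero, because almost surely $U$ is eventually the heaviest atom of $\Pi$ in its dyadic interval. Thus $e(1)=0$, and we may choose $u$ with $U=u(W)$ almost surely. By the disjointness above, $\{z:\Leb(A_z)=1\}$ is the set required in (a).

Let $\eta>0$. By martingale convergence there are $L$ and a function $\hat U$ of $W_{[-L,L]}$ with $\PP(|\hat U-U|>\eta)<\eta$. Suppose $L\le n_i<n-L$. By rescaling, the digit $u_{i+1}$ can be guessed from $(W_{[0,n)},U_i)$ with error probability at most $3\theta\eta$. There are $n\log\theta/\log2-O_L(1)$ such indices $i$. The chain rule and Fano's inequality now give $j_\zeta(X)\ge\log\theta$ as $\eta\to0$. The reverse inequality is in Lemma \ref{super}.
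\end{proof}

\subsection{The non-atomic case}
\begin{Lem}
If $\Pi$ is almost surely non-atomic, then (b) holds.
\end{Lem}
\begin{proof}
Let $c(r)$ be the expectation of the largest $\Pi$-measure of an interval of length $r$. Then $c(r)\to0$ as $r\to0$.

\emph{Step 1: long segments are equidistributed.} Let $H$ be the degree of $f$, and let $m$ run through the sequence given by (S) for this $H$. Put $N=\lceil C_1m\rceil$, where $C_1$ is a large constant.

The densities of $(\zeta+\theta^NUv)_{[0,m)}$ and of $\lambda_m$ are trigonometric polynomials with at most $(2H+1)^m$ terms. Their coefficients at $P$ agree if $P(\theta)=0$. Otherwise they differ by at most $\theta^{-N}|P(\theta)|^{-1}$. The density of $\lambda_m$ is at least $(\min f)^m$. So for large $C_1$ the ratio of the two densities tends to $1$ uniformly, and
\begin{equation}\label{equi}
\cD_m(\theta^NUv)\to0.
\end{equation}

\emph{Step 2: two mutual informations are small.} Put
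\begin{gather*}
\iota=i(N),\qquad T=U_\iota,\qquad V=U-T,\qquad S=W_{[0,N)},\\
Y=(Z+Vv)_{[N,N+m)},\qquad Y^*=W_{[N,N+m)}=Y+Tv.
\end{gather*}
Write $w_n=h_n(X+Uv)=h_n(X)+J_n(X)$. By Lemma \ref{super}, $w_n/n$ converges. By Lemma \ref{basic}(2), $h(Y)=w_m+O(1)$.

The pair $(T,S)$ carries the same information as $(T,(Z+Vv)_{[0,N)})$, and $T$ is independent of $(Z,V)$. Hence
$$\cI(T,S;Y)\le\cI\big((Z+Vv)_{[0,N)};V\big)+\cI\big(Z_{[0,N)};Z_{[N,N+m)}\big)=o(m).$$
Here the first term is $O(1)$ by Lemma \ref{basic}(1). The second is $h_N(X)+h_m(X)-h_{N+m}(X)=o(m)$. Moreover,
$$\cI(T;Y^*\mid S)=h(Y^*\mid S)-h(Y\mid S,T)=w_{N+m}-w_N-h(Y)+\cI(T,S;Y)=o(m).$$
We conclude that
\begin{equation}\label{small}
\cI(T;Y\mid S)+\cI(T;Y^*\mid S)=o(m).
\end{equation}

\emph{Step 3: $Y$ is almost invariant at most scales.} For a measure $P$ on $\T^m$, let $P_r$ be its convolution with the uniform distribution on the segment $[0,r]v$, where $v$ is restricted to the window $[N,N+m)$. Let $P+sv$ denote the translate of $P$. Note that $\dTV(P_r+sv,P_r)\le|s|/r$.

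Fix $k\ge1$, and consider $k<i\le\iota-2k$. Put
$$r=2^{k-i},\qquad\mathcal F_i=\sigma(S,U_i),\qquad\tau=U_{i+2k}-U_i.$$
Let $P$ and $Q$ be the conditional laws of $Y$ and of $Y^*-U_iv$ given $\mathcal F_i$. Let $P^\tau$ and $Q^\tau$ be their conditional laws given $\mathcal F_i$ and $\tau$. Define
$$\alpha_i(\tau)=\dTV(P^\tau,P)+\dTV(Q^\tau,Q).$$
By Pinsker's inequality, $(\E\alpha_i)^2\le\cI(\tau;Y\mid\mathcal F_i)+\cI(\tau;Y^*\mid\mathcal F_i)$. By the chain rule, the sum of the right sides over $i$ is at most $2k$ times the left side of \eqref{small}. Since $\iota=O(m)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{alpha}
\sum_i\E\alpha_i=o(m).
\end{equation}

We have $Y^*-U_iv=Y+\tau v+\rho v$ with $0\le\rho\le2^{-i-2k}$. So $\dTV(Q_r^\tau,P_r^\tau+\tau v)\le2^{-3k}$, and therefore
$$\dTV(P_r+\tau v,Q_r)\le\alpha_i(\tau)+2^{-3k}.$$
Let $\tau'$ be a conditionally independent copy of $\tau$ given $\mathcal F_i$, and put $s=|\tau-\tau'|\le2^{-i}$. Then
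$$\dTV(P_r+sv,P_r)\le\alpha_i(\tau)+\alpha_i(\tau')+2^{1-3k}.$$
If $s\ge2^{-i-k}$, write $r=js+s'$ with an integer $j\le4^k$ and $0\le s'<s$. The triangle inequality gives
$$\dTV(P_r+rv,P_r)\le4^k\big(\alpha_i(\tau)+\alpha_i(\tau')\big)+2^{2-k}.$$
If $s<2^{-i-k}$, then $U$ lies in an interval of length $2^{-i}2^{2-k}$ determined by $U_i$ and $\tau'$. We have $\mathcal F_i\subset\sigma(W,U_i)$, and the largest conditional probability of an interval of given length can only increase in expectation under finer conditioning. By rescaling, this event has probability at most $\theta c(2^{2-k})$.

Let $\bar P=\E P$ be the law of $Y$. By convexity of $\dTV$,
\begin{equation}\label{inv}
\dTV(\bar P_r+rv,\bar P_r)\le2\cdot4^k\,\E\alpha_i+2^{2-k}+\theta c(2^{2-k}).
\end{equation}

\emph{Step 4: conclusion.} For any $r>0$, the measure $\bar P_{2r}$ is the average of $\bar P_r$ and $\bar P_r+rv$. So $h(\bar P_{2r})-h(\bar P_r)$ is the information that a sample gives about the fair choice between them. This is at most $(\log2)\,\dTV(\bar P_r+rv,\bar P_r)$.

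Sum over $r=2^{-1},\dots,2^{-\iota}$. All but $O(k)$ of these scales are covered by \eqref{inv}. Also $h(\bar P_{2^{-\iota}})\le h(Y)+\log2$ by Lemma \ref{basic}(2). Using \eqref{alpha} and then letting $k\to\infty$, we obtain
$$h(\bar P_1)\le h(Y)+o(m)=w_m+o(m).$$
Removing an independent summand does not increase entropy, so $h(\bar P_1)\ge h_m(\theta^NUv)$. By \eqref{equi}, this is $h_m(R)-o(1)$. Thus $\cD_m(X+Uv)=o(m)$ along our sequence of $m$. Since $\cD_n(X+Uv)/n$ converges, its limit is zero. Lemma \ref{basic}(2) extends this to every uniform $V$.
\end{proof}

This completes the proof of Theorem \ref{dich}.

\section{Estimates for every offset: proof of Theorem \ref{D}}\label{s5}
\subsection{Proof of Theorem \ref{D}(2)}
Choose $N\to\infty$ and offsets $y^{(N)}$ along which the upper limit is attained. Write $S_N(t)=\sum_{n<N}\varphi(y_n^{(N)}+t\theta^n)$. Let $t_N\in[0,1]$ be random with density proportional to $e^{S_N}$, and put $X^{(N)}=y^{(N)}+t_Nv$. For every noise,
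$$J_N(X^{(N)})\le\cI(U;t_N+U)\le\log2-h(t_N).$$
Therefore
$$\log\int_0^1e^{S_N(t)}dt=\E S_N(t_N)+h(t_N)\le\E S_N(t_N)-J_N(X^{(N)})+\log2.$$

Passing to a subsequence, the averages over $n<N$ of the laws of $\sigma^nX^{(N)}$ converge to the law of a stationary process $X$. This process does not depend on the noise. The functional $J_k$ is convex in the law of its argument, as is any mutual information with a fixed input. It is weakly continuous, because $f$ is continuous and positive. So Lemma \ref{super} gives
$$\liminf_NJ_N(X^{(N)})/N\ge(J_k(X)-C)/k\quad\text{for every }k.$$
Hence our upper limit is at most $\E\varphi(X_0)-j_\zeta(X)$.

Let $X^\omega$ be the ergodic components of $X$, and let $\nu_\omega$ be the law of $X_0^\omega$. Concavity of entropy gives $h_n(X+Uv)\ge\int h_n(X^\omega+Uv)\,d\omega$. Specific entropy is affine under ergodic decomposition \cite[Chapter 15]{Ge}, so $h_n(X)=\int h_n(X^\omega)\,d\omega+o(n)$. Together with Theorem \ref{dich}, this gives
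$$j_\zeta(X)\ge\int\min\{d_\zeta(X^\omega),\log\theta\}\,d\omega.$$
Let $\E\|\zeta_0\|\to0$ along a sequence of noises. By Lemma \ref{cost}(2) and Fatou's lemma, our upper limit is at most
$$\int\Big(\int\varphi\,d\nu_\omega-\min\{d_\theta(\nu_\omega),\log\theta\}\Big)d\omega\le\beta_\theta(\varphi).\qed$$

\subsection{Random offsets}
For the rest of this section fix $\nu$ with $d:=d_\theta(\nu)\le\log\theta$. Write $\gamma=\log\theta-d$ and $\Delta_n=\Delta_n^\nu$. Fix a small $\eps>0$ and a noise with $\E\|\zeta_0\|<\eps/10$. Put $\delta=1-1/\theta$, so that $\sum_{j\ge0}\delta\theta^{-j}=1$. Define
$$\mathcal G_m=\Big\{z\in\T^m:\Leb\{t\in[0,\delta/2]:\Delta_m(z+tv)<\eps m/2\}\ge e^{-(d+\eps/2)m}\Big\}.$$

\begin{Lem}\label{random}
There is $c>0$ such that $\lambda_m(\mathcal G_m)\ge1-e^{-cm}$ for all large $m$.
\end{Lem}
\begin{proof}
Take $X$ from Lemma \ref{cost}(1), applied with $\eps/10$. Let $V$ be uniform on $[0,\delta/2]$, and put $W=(X+\zeta-Vv)_{[0,m)}$. Since $j_\zeta(X)\le d_\zeta(X)<\log\theta$, alternative (b) of Theorem \ref{dich} holds. So the law of $W$ has relative entropy $o(m)$ with respect to $\lambda_m$.

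Let $\psi_W$ be the conditional density of $V$ given $W$, relative to the uniform distribution. For large $m$,
$$\E\log\psi_W(V)=\cI(V;W)\le\cD_m(X)\le(d+\eps/8)m.$$
The negative part of $\log\psi_W(V)$ has expectation at most $1$. By Markov's inequality there is $\kappa>0$, independent of $m$, such that $\psi_W(V)\le e^{(d+\eps/4)m}$ with probability at least $3\kappa$. By the ergodic theorem, $\Delta_m(W+Vv)=\Delta_m(X+\zeta)<\eps m/4$ with probability tending to one. So for large $m$ both events occur with probability at least $2\kappa$.

Let $A$ be the set of values $z$ of $W$ for which the conditional probability that both occur is at least $\kappa$. Then $\PP(W\in A)\ge\kappa$, and \eqref{KL} gives $\lambda_m(A)\ge e^{-o(m)}$. For $z\in A$,
$$\Leb\{t\in[0,\delta/2]:\Delta_m(z+tv)<\eps m/4\}\ge\tfrac12\kappa\delta\,e^{-(d+\eps/4)m}.$$
Thus $\mathcal G_m$ contains the $\eps m/4$-neighborhood of $A$ for large $m$. Lemma \ref{blow} finishes the proof.
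\end{proof}

\subsection{A concatenation procedure}
Call $y\in G$ \emph{$m$-good} if there are at least $e^{(\gamma-\eps)m}$ points $t\in[0,\delta]$, at mutual distances at least $2\theta^{-m}$, with $\Delta_m(y+tv)<\eps m$. This is an open condition on $y$. Fix an integer $m_0\ge1/(\eps(\theta-1))$, and an integer $L\ge2$ with $\theta^{-L}\le\delta/2$. For $M\ge\max\{m_0,L\}$, let $F_M$ be the closed set of offsets which are not $m$-good for any $m\in[m_0,M]$.

Starting from $y_0\in G$, we choose random numbers $s_n\in[0,\delta]$ block by block, and we put $y_{n+1}=\sigma(y_n+s_nv)$. In this subsection and the next, subscripts on $y$ denote time. Suppose that a block starts at time $n$.
\begin{itemize}
\item If $y_n\notin F_M$, take the least $m\in[m_0,M]$ for which $y_n$ is $m$-good. Choose $s_n$ uniformly from a set witnessing this. The block has length $m$.
\item If $y_n\in F_M$, \emph{mark} the time $n$ and choose $s_n\in\{0,\delta\}$ by a fair coin. The block has length $L$.
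\end{itemize}
At all other times of the block we put $s_j=0$. Let $\chi_n$ be the indicator that $n$ is marked, and let $\tau_n=\sum_{j\ge n}s_j\theta^{n-j}\in[0,1]$. Then $y_n+\tau_nv=\sigma^n(y_0+\tau_0v)$.

\begin{Lem}\label{marks}
There is $M$ such that, for all large $N$ and all $y_0\in G$, the expected number of marked times in $[0,N)$ is at most $\eps N/L$.
\end{Lem}
\begin{proof}
Suppose not. Then the bound fails along some sequence with $M\to\infty$ and $N\to\infty$. Average the laws of the sequences $(y_n,s_n,\chi_n)$ over the first $N$ shifts, and pass to a weak limit. We get a stationary process $(y_n,s_n,\chi_n)_{n\in\Z}$ with $\PP(\chi_0=1)>0$. Let $\mathcal P$ be generated by the negative times together with $y_0$ and $\chi_0$. The following properties hold.
\begin{enumerate}
\item $y_{n+1}=\sigma(y_n+s_nv)$ for all $n$.
\item If $\chi_0=1$, then $y_0\in\bigcap_MF_M$, $s_0\in\{0,\delta\}$ and $s_1=\dots=s_{L-1}=0$.
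\item On $\{\chi_0=1\}$, the variable $s_0$ is a fair coin given $\mathcal P$.
\end{enumerate}
The first two are closed conditions. The third says that $\E[\Phi\,\chi_0(2s_0-\delta)]=0$ for continuous $\mathcal P$-measurable $\Phi$, so it also passes to the limit.

The invariant $\sigma$-algebra is contained in $\mathcal P$ up to null sets. Hence (1)--(3) hold for almost every ergodic component. We may therefore assume that the process is ergodic, still with $\PP(\chi_0=1)>0$. Then $X=y_0+\tau_0v$ is a stationary ergodic process in $G$.

Resample the future, conditionally independently given $\mathcal P$. This gives $X'=y_0+\tau_0'v$ with the same law as $X$. With positive probability, $\chi_0=1$ and the two coins differ. In that case
$$0<\delta-\theta^{-L}\le|\tau_0-\tau_0'|\le\delta+\theta^{-L}<1.$$
Add the same noise to $X$ and $X'$. We see that alternative (a) of Theorem \ref{dich} fails, so (b) holds.

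Let $V$ be uniform on $[-1,1]$, and put
$$W=(X+\zeta+Vv)_{[0,m)}=\big(y_0+\zeta+(\tau_0+V)v\big)_{[0,m)}.$$
By (b), Lemma \ref{random} and \eqref{KL}, $\PP(W\notin\mathcal G_m)\to0$. Also $\sum_{j<m}\|\zeta_j\|\le\eps m/2$ with probability tending to one.

Suppose that this noise bound holds, that $W\in\mathcal G_m$, and that $\tau_0+V\in[0,\delta/2]$. Then $\Delta_m(y_0+tv)<\eps m$ on a subset of $[0,\delta]$ of measure at least $e^{-(d+\eps/2)m}$. A maximal $2\theta^{-m}$-separated subset of it has at least $\frac14e^{(\gamma-\eps/2)m}$ points. So $y_0$ is $m$-good, provided $m$ is large.

Given $(y_0,\tau_0)$, the event $\tau_0+V\in[0,\delta/2]$ has probability $\delta/4$. It follows that
$$\tfrac\delta4\,\PP(y_0\text{ is not $m$-good})\to0.$$
This contradicts (2) and $\PP(\chi_0=1)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{D}(1)}
Take $M$ from Lemma \ref{marks}, and run the procedure from $y_0=y$. With probability at least $1/2$, the marked blocks starting before time $N$ have total length at most $2\eps N$. For such an outcome, keep the string of choices made in the blocks completed by time $N$. These blocks end at a time $n'\in(N-M,N]$. Associate to the string the point
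$$t=\sum_{j<n'}s_j\theta^{-j}\in[0,1].$$

\emph{Counting.} Each such string has probability at most $\exp\big(-(\gamma-\eps)^+((1-2\eps)N-M)\big)$. So their number is at least half the reciprocal of this bound.

\emph{Separation.} Two distinct strings first differ in a common block, which ends at some time $n\le N$. The choices in this block change $t$ by at least $2\theta^{-n}$. All later choices change it by at most $\theta^{-n}$. So the points $t$ are $\theta^{-N}$-separated.

\emph{Statistics.} On an unmarked block of length $m$, the later choices move the orbit segment by at most $1/(\theta-1)\le\eps m$ in the $\ell^1$ metric. Such a block therefore contributes at most $2\eps m$ to $\Delta_N(y+tv)$. Every other time contributes at most $1$. Hence $\Delta_N(y+tv)\le4\eps N+M$.

Keep every fifth of the points $t$, and enclose each in a subinterval of $[0,1]$ of length $2\theta^{-N}$. These intervals are disjoint, there is at least one of them, and $\Delta_N(y+tv)$ varies by $O(1)$ on each. Since $\eps$ was arbitrary and $M$ does not depend on $y$ or $N$, the proof is complete. \qed

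\section{Applications: proofs of Corollary \ref{CA} and Corollary \ref{CB}}\label{s6}
By Theorem \ref{C}(2) and \eqref{cI}, we only have to estimate $h_{top}(\Sigma_I)$. Write $x_n=\pi(\ba)_n$. Given $(a_j)_{j>n}$, the $p$ values of $a_n$ produce the $p$ solutions $x_n$ of $px_n=qx_{n+1}$. These solutions are equally spaced on $\T$.

Suppose that every tail $(a_j)_{j\ge L}$ has at least $K$ extensions to $(a_j)_{j\ge0}$ with $x_0,\dots,x_{L-1}\in I$. Then
\begin{equation}\label{ext}
h_{top}(\Sigma_I)\ge(\log K)/L.
\end{equation}
To see this, iterate the extension and average the shifts of the uniform measures on the resulting words, as in the usual proof of the variational principle. The limit is carried by $\Sigma_I$ because $I$ is closed.

\subsection{Proof of Corollary \ref{CA}}
A closed arc of length $k/p$ contains at least $k$ of the $p$ solutions. So $h_{top}(\Sigma_I)\ge\log k$ by \eqref{ext}.

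Conversely, let $\mu$ be an ergodic measure on $\Sigma_I$ with positive entropy. By Lemma \ref{atoms}, $x_0$ almost surely avoids the endpoints of $I$. So, given $(a_j)_{j\ge1}$, at most $k$ values of $a_0$ are possible, and $h(\mu)\le\log k$. Therefore $c_\theta(I)=\log(p/k)$, and Theorem \ref{C}(2) gives the result. \qed

\subsection{Proof of Corollary \ref{CB}}
The set $E_{3/2}(I)$ increases with $I$. By Corollary \ref{CA} with $k=2$, it only remains to show that $h_{top}(\Sigma_I)>\log2$ when $|I|>2/3$.

Fix a half-open arc $I_0\subset I$ of length $2/3$. For every $u\in\T$, exactly two solutions of $3x=u$ lie in $I_0$. For $u$ in some open arc $E$, all three lie in $I$. Given $u$, define
$$A_0=\{u\},\qquad A_{j+1}=\{2x:x\in I_0,\ 3x\in A_j\}.$$
Let $\ell_j$ be the length of the longest arc of $\T\setminus A_j$. For $j\ge1$, the set $A_j$ contains two points at distance $1/3$, so $\ell_j\le2/3$.

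Consider a gap of $A_{j+1}$ of length $\ell=\ell_{j+1}$. Its preimage under doubling consists of two opposite arcs of length $\ell/2$. If the arc $\T\setminus I_0$, which has length $1/3$, meets both, then it overlaps them in end segments of total length at most $\ell/2-1/6$. So in any case one of the two contains a subarc of $I_0$ of length at least $\min\{\ell/2,\ \ell/4+1/12\}$. The image of this subarc under tripling misses $A_j$. Thus
$$\ell_j\ge\min\Big\{\frac{3\ell}2,\ \frac{3\ell}4+\frac14\Big\}\ge\frac98\,\ell_{j+1}.$$
Hence $\ell_j\le\frac23(\frac89)^{j-1}$, and there is $L$, independent of $u$, such that $A_L$ meets $E$.

Every tail has $2^L$ extensions of length $L$ within $I_0$. Each of them has at least two further extensions within $I$, and at least one of them has three. By \eqref{ext},
$$h_{top}(\Sigma_I)\ge\frac{\log(2^{L+1}+1)}{L+1}>\log2.\qed$$

\end{document}
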